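# A Short Proof of the Complexity Classification of Three-Way Tables

Claude

*Autonomous unpublished manuscript*

**Abstract**

De Loera and Onn classified the complexity of deciding whether a 3-way table with prescribed 2-marginals exists. In particular, they showed that three rows suffice for NP-completeness. We give a shorter and more elementary proof. For hardness, one marginal is the incidence matrix of a 3-dimensional matching instance, and checking the reduction amounts to inspecting one $3\times3$ matrix. For tractability, we add layers together until boundedly many remain and finish by linear algebra. Neither Lenstra's algorithm nor Graver bases are used, and the argument includes the case that the original classification left open.

The same $3\times3$ matrix yields both versions of the entry-security theorem at once, as well as the embedding of entry-bounded tables into slim ones.

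## 1 Introduction

By a *table* we mean an array of nonnegative integers. A table $y=(y_{i,j,k})$ of size $(r,c,h)$ consists of $h$ *layers*, each with $r$ rows and $c$ columns. A plus sign in place of an index denotes summation over that index. The *2-marginals* of $y$ are $(y_{i,j,+})$, $(y_{i,+,k})$, $(y_{+,j,k})$, and its *1-marginals* are $(y_{i,+,+})$, $(y_{+,j,+})$, $(y_{+,+,k})$. A table is *slim* if $r=3$.

De Loera and Onn [5], sharpening work of Irving and Jerrum [10], determined how the complexity of three problems on such tables depends on $r,c,h$: **existence**, **counting** and **entry-security**. Our main purpose is a simpler proof of their existence theorem, given in full in Section 2. Their other three theorems then take little space, and we include them. Our contribution lies in the proofs, and we claim none of the four theorems as new. References to [5] follow its arXiv version.

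### 1.1 Existence

The **existence problem** asks whether some table has prescribed 2-marginals $(v_{i,j,+})$, $(v_{i,+,k})$, $(v_{+,j,k})$. These may be written in unary or in binary. Below, P means polynomial time and NPC means NP-complete.

**Theorem 1.1** *For sizes $3\le r\le c\le h$, the existence problem has the following complexity.*

| | $r,c,h$ fixed | only $r,c$ fixed | only $r$ fixed | none fixed |
|---|---|---|---|---|
| *unary* | P | P | NPC | NPC |
| *binary* | P | P | NPC | NPC |

Seven of these entries make up [5, Theorem 1.1]. The eighth, for binary marginals with only $r,c$ fixed, was settled later by De Loera, Hemmecke, Onn and Weismantel [4].

The hardness proof in [5], a version of which reappears in the universality theorem of [6], starts from 3-dimensional matching. It gathers the triples by their first two coordinates, introduces three groups of indices with different roles, and determines the table through nine blocks in turn. We keep its starting problem and its cyclic placement of zeros, but give each triple a layer of its own. The three coordinates then play the same role and all layers have the same form, so the block analysis disappears. Cycles on which two values must alternate are a standard device in such reductions. An earlier hardness result for a close relative of the problem, timetabling with three periods, is due to Even, Itai and Shamir [8].

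The polynomial entries were obtained from Lenstra's algorithm [12], transfer matrices [5], and the stabilization of Graver bases [4]. Two short lemmas replace all three tools. The first adds layers together. Its closest precedent known to us is Onn's compression of layers with *identical* line sums [13], based on [2]; related decompositions of right-hand sides appear in [3]. We require the line sums only to share a sign pattern, of which there are boundedly many. This is an integer form of the familiar additivity of polytopes within a chamber. The second lemma is a standard exchange argument.

The proof of Theorem 1.1 quotes just two results: the NP-completeness of 3-dimensional matching and the max-flow min-cut theorem.

### 1.2 Counting

The **counting problem** asks for the number of tables with prescribed 2-marginals. We write #PC for #P-complete.

**Theorem 1.2** *For sizes $2\le r\le c\le h$, the counting problem has the following complexity.*

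| | $r,c,h$ fixed | only $r,c$ fixed | only $r$ fixed | none fixed |
|---|---|---|---|---|
| *unary* | P | P | #PC | #PC |
| *binary* | P | #PC | #PC | #PC |

The proof in [5] is already short, and we claim no essential simplification here. Section 3 uses the same recursion and quotes the same three results [1, 7, 14].

### 1.3 Entry-security

In the **entry-security problem** one is given feasible 2-marginals, a position $(i,j,k)$ and a bound. The *lower* version asks whether some table with these marginals has $y_{i,j,k}\ge L$. The *upper* version asks the same for $y_{i,j,k}\le U$.

**Theorem 1.3** *For sizes $3\le r\le c\le h$, both versions of the entry-security problem have the complexities displayed in Theorem 1.1.*

Theorem 1.3 of [5] assumes $r\ge4$ and uses a separate reduction for each version. In Section 4 one reduction serves both, because our tables contain each variable together with its complement.

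### 1.4 Multi-index transportation polytopes

The nonnegative *real* arrays that obey given marginals, and possibly given entry bounds, form a *multi-index transportation polytope*. Its integer points are the tables that obey them. In Section 5 we deduce the embedding theorem of [5] with its original size.

**Theorem 1.4** *Let $P$ be the polytope of $(r,c,h)$-arrays defined by given integer 1-marginals and entry upper bounds. In polynomial time one can compute 2-marginals for size $(3,rc,r+c+h)$ whose polytope is the image of $P$ under an affine bijection that matches integer points with integer points.*

## 2 The existence problem

We treat the NP-complete entries of Theorem 1.1 first, then the polynomial ones, and close with an example.

Let $V$ be the disjoint union of three sets of *points* $V_0,V_1,V_2$, with subscripts read modulo 3. Let $E$ be a set of *triples*, each containing one point from every $V_s$. Given nonnegative integers $u_a$ and $p_e$, consider the system

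$$\sum_{e\ni a}x_e=u_a\quad(a\in V),\qquad\qquad 0\le x_e\le p_e\quad(e\in E).\tag{1}$$

Put $d_a=\sum_{e\ni a}p_e$. We assume $u_a\le d_a$ for all $a$, since otherwise (1) has no solution. When $|V_0|=|V_1|=|V_2|=n$ and all $u_a$ and $p_e$ equal 1, the integer solutions are the *perfect matchings*. Deciding whether one exists is *3-dimensional matching*, which is NP-complete [11].

Take arrays with rows $t\in\{0,1,2\}$, a column for each point, and a layer for each triple. Prescribe

$$
\begin{gathered}
v_{t,+,e}=p_e,\qquad\qquad
v_{+,a,e}=\begin{cases}p_e&\text{if }a\in e,\\0&\text{otherwise,}\end{cases}\\[4pt]
(v_{s,a,+},\ v_{s+1,a,+},\ v_{s+2,a,+})=(u_a,\ d_a-u_a,\ 0)\qquad\text{for }a\in V_s .
\end{gathered}\tag{2}
$$

Finally, with rows and columns numbered $0,1,2$, let

$$M(x,p)=\begin{pmatrix}x&0&p-x\\p-x&x&0\\0&p-x&x\end{pmatrix}.\tag{3}$$

**Lemma 2.1** *The nonnegative real arrays with marginals (2) are exactly those obtained as follows: take a real solution $x$ of (1), and let each layer $e$ be $M(x_e,p_e)$ on the three columns of $e$ and zero elsewhere. In particular, the tables correspond bijectively to the integer solutions.*

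**Proof.** The zero marginals confine layer $e$ to the columns of $e$, and there to the six cells not marked 0 in (3). These cells form a cycle in which any two consecutive cells share a row or a column, and so sum to $p_e$. Their values therefore alternate between some $x_e$ and $p_e-x_e$.

Conversely, any array with layers of this form satisfies the first line of (2). It is nonnegative exactly when $0\le x_e\le p_e$ for all $e$. Summed over the layers, its column $a\in V_s$ has entries $(\sigma,d_a-\sigma,0)$ in rows $s,s+1,s+2$, where $\sigma=\sum_{e\ni a}x_e$. So the second line of (2) says precisely that $\sigma=u_a$. □

**Proof of Theorem 1.1, NP-complete entries.** A table is a certificate of polynomial size, so the problem is in NP. By Lemma 2.1, an instance of 3-dimensional matching has a perfect matching if and only if some table of size $(3,|V|,|E|)$ has marginals (2). These marginals are at most $|E|$, so the reduction is polynomial even in unary. Adding rows, columns and layers with zero marginals gives any desired $r\ge3$ and ensures $r\le c\le h$. □

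The marginals in this reduction are also *consistent*, in that they agree on the 1-marginals they determine. Every row has total $|E|$, column $a$ has total $d_a$, and every layer has total 3.

We turn to the polynomial entries. Let $\alpha\in\mathbb Z_{\ge0}^r$ and $\beta\in\mathbb Z_{\ge0}^c$ have equal totals, and let $T(\alpha,\beta)$ be the set of $(r,c)$-tables with row sums $\alpha$ and column sums $\beta$. Write $\alpha(I)=\sum_{i\in I}\alpha_i$, and similarly for other arrays. The *type* of $(\alpha,\beta)$ is the collection of pairs $(I,J)$, with $I$ a set of rows and $J$ a set of columns, for which $\alpha(I)>\beta(J)$. There are at most $2^{2^{r+c}}$ types.

We use Gale's criterion [9]: *for an $(r,c)$-table $z$, there is $x\in T(\alpha,\beta)$ with $x\le z$ if and only if*

$$z(I\times\overline J)\ \ge\ \alpha(I)-\beta(J)\qquad\text{for all }I,J.\tag{4}$$

Here $\overline J$ is the complement of $J$. This is the integral max-flow min-cut theorem for the network with capacity $\alpha_i$ from the source to row $i$, capacity $z_{i,j}$ from row $i$ to column $j$, and capacity $\beta_j$ from column $j$ to the sink.

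**Lemma 2.2** *If $(\alpha,\beta)$ and $(\alpha',\beta')$ have the same type, then*

$$T(\alpha,\beta)+T(\alpha',\beta')=T(\alpha+\alpha',\beta+\beta').$$

**Proof.** The inclusion $\subseteq$ is clear. For $z$ in the right-hand side,

$$z(I\times\overline J)\ \ge\ \sum_{i\in I}z_{i,+}-\sum_{j\in J}z_{+,j}\ =\ \big[\alpha(I)-\beta(J)\big]+\big[\alpha'(I)-\beta'(J)\big].$$

If the first bracket is positive, so is the second, and (4) follows. Otherwise (4) holds because $z\ge0$. Hence some $x\in T(\alpha,\beta)$ satisfies $x\le z$, and then $z-x\in T(\alpha',\beta')$. □

**Lemma 2.3** *Fix an integer matrix $A$ such that, for every integer vector $b$, the system $Ax=b$ has finitely many nonnegative integer solutions. Given $b$ in binary, one can decide in polynomial time whether it has any.*

**Proof.** For each linearly dependent set $D$ of columns, fix a nonzero integer vector $g_D$ supported on $D$ with $Ag_D=0$. Let $K$ be a positive integer bounding the absolute values of all their entries.

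Suppose that solutions exist. Let $x$ be the lexicographically largest one, and put $B=\{j:x_j\ge K\}$. If $B$ were dependent, both $x+g_B$ and $x-g_B$ would be solutions, and one of them would be larger than $x$. So $B$ is independent.

It therefore suffices to try every independent set $B$ and every assignment of values in $\{0,\dots,K-1\}$ to the variables outside $B$. Each trial leaves a linear system with at most one real solution, which we compute and test for nonnegativity and integrality. The number of trials depends only on $A$. □

**Proof of Theorem 1.1, polynomial entries.** It is enough to treat binary marginals with only $r,c$ fixed. Put $\alpha^k=(v_{i,+,k})_i$ and $\beta^k=(v_{+,j,k})_j$, and reject if their totals differ for some $k$. A table exists exactly when

$$(v_{i,j,+})\ \in\ T(\alpha^1,\beta^1)+\cdots+T(\alpha^h,\beta^h).\tag{5}$$

While two of the pairs $(\alpha^k,\beta^k)$ have the same type, replace them by their sum. By Lemma 2.2, this does not change the set in (5). After fewer than $h$ steps we have an equivalent existence problem with at most $2^{2^{r+c}}$ layers. The matrix of its marginal equations depends only on the size of the table, so it is one of finitely many fixed matrices. Lemma 2.3 now decides the problem. □

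For fixed $r,c$ this algorithm uses $O(h)$ arithmetic operations, although the constant is far too large for practical use.

**Example 2.4** Take $V_0=\{1,2\}$, $V_1=\{3,4\}$, $V_2=\{5,6\}$ and $E=\{135,146,236,245\}$, with all $u_a=p_e=1$. System (1) says that any two of the four variables sum to 1, so all four equal $\frac12$. Thus (2) gives $\{0,1\}$-valued marginals for size $(3,6,4)$ that admit exactly one nonnegative real array and no table. Up to reordering, this is Vlach's example [15], also recovered in [5].

## 3 The counting problem

**Proof of Theorem 1.2.** Tables have polynomial size and can be checked in polynomial time, so the problem lies in #P.

For hardness, use the construction of Section 2 with two classes and two rows. Thus $(V,E)$ is a bipartite multigraph, subscripts are read modulo 2, and the last component of the second line of (2) is dropped. The line sums force layer $e$ to be

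$$\begin{pmatrix}x_e&p_e-x_e\\p_e-x_e&x_e\end{pmatrix}$$

on the columns of $e$, and summing over the layers again gives (1). So the tables of size $(2,|V|,|E|)$ correspond bijectively to the integer solutions of (1). We use two special cases, padding with zeros as needed.

* With all $u_a=p_e=1$, the solutions are the perfect matchings of a bipartite graph. Counting these is #P-complete [14]. This gives the last two columns of the theorem.
* With two points joined by $h$ parallel edges, and $u_a=u$ at both points, the solutions are the first rows of the $(2,h)$-tables with column sums $p_1,\dots,p_h$ and first row sum $u$. Counting these is #P-complete for binary data [7]. This gives the binary entry of the second column.

Next fix $r,c$ and let the marginals be unary. For each $(r,c)$-table $z\le(v_{i,j,+})$, let $N_k(z)$ count the choices of the first $k$ layers that have the prescribed line sums and add up to $z$. Then $N_0$ is the indicator of the zero table, and

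$$N_k(z)=\sum_{x\in T(\alpha^k,\beta^k),\ x\le z}N_{k-1}(z-x).$$

Both $x$ and $z$ range over at most $\prod_{i,j}(v_{i,j,+}+1)$ tables, so the answer $N_h\big((v_{i,j,+})\big)$ is found in polynomial time.

The remaining entry, for binary marginals and fixed size, follows from Barvinok's theorem that the integer points of a rational polytope of fixed dimension can be counted in polynomial time [1]. □

## 4 The entry-security problem

**Proof of Theorem 1.3.** For fixed $r,c$, merge layers as in Section 2, but leave alone the layer containing the specified entry. Write the bound on that entry as an equation with one nonnegative slack variable. The resulting matrix is again one of finitely many, and Lemma 2.3 applies.

Both versions are in NP, with a table as certificate. For hardness, start from an instance of 3-dimensional matching with $n$ points per class, and enlarge system (1) as follows.

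* Add to each $V_s$ a new point $w_s$, with $u_{w_s}=2n$.
* Add the triple $f=\{w_0,w_1,w_2\}$, with $p_f=2n$.
* For each old point $a\in V_s$, add the triple $f_a$ obtained from $f$ by replacing $w_s$ with $a$, with $p_{f_a}=1$.

Each old point lies in one of the triples $f_a$, and each new point lies in $2n$ of them. So the vector equal to 1 on these triples and 0 elsewhere solves (1). By Lemma 2.1, the marginals (2) are feasible.

If $x_f=2n$, the equations at the new points force every $x_{f_a}$ to vanish, and the original system remains. Conversely, any perfect matching extends to a solution with $x_f=2n$. By (3), the table $y$ corresponding to $x$ has

$$y_{0,w_0,f}=x_f,\qquad\qquad y_{1,w_0,f}=2n-x_f .$$

Hence a perfect matching exists if and only if some table has $y_{0,w_0,f}\ge2n$, and also if and only if some table has $y_{1,w_0,f}\le0$. All numbers are polynomially bounded, and padding with zeros handles every $r\ge3$. □

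## 5 Multi-index transportation polytopes

**Proof of Theorem 1.4.** Let $V_0,V_1,V_2$ be disjoint copies of the ranges of $i,j,k$, and let $E$ consist of all triples. Take the given 1-marginals as the $u_a$ and the given bounds as the $p_{i,j,k}$. Then $P$ is the solution set of (1). If some $u_a>d_a$, then $P$ is empty, and we output infeasible marginals, say a single 1 and zeros elsewhere.

Otherwise Lemma 2.1 already represents $P$ in size $(3,r+c+h,rch)$. To reach the stated size, add together the $h$ layers belonging to each pair $ij$. That is, keep the second line of (2) and replace the first by

$$v_{t,+,ij}=v_{+,i,ij}=v_{+,j,ij}=p_{i,j,+},\qquad v_{+,k,ij}=p_{i,j,k}\quad(k\in V_2),\tag{6}$$

with $v_{+,a,ij}=0$ for all other points $a$.

Let $y$ be a nonnegative real array with these marginals, and put $x_{i,j,k}=y_{2,k,ij}$. Since $v_{1,k,+}=0$, column $k$ of layer $ij$ is the last column of $M(x_{i,j,k},p_{i,j,k})$. Columns $i$ and $j$, together with the sum of all columns $k\in V_2$, form a $3\times3$ matrix with the zeros of (3) and all line sums $p_{i,j,+}$. By the alternation in the proof of Lemma 2.1, this matrix is $M(x_{i,j,+},p_{i,j,+})$. All other columns of the layer vanish. So $y=\Phi(x)$ for an affine map $\Phi$ with integer coefficients.

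Conversely, for any real $x$, the array $\Phi(x)$ satisfies (6). It is nonnegative exactly when $0\le x\le p$. The sum of its layers is the same as in Lemma 2.1, so it satisfies the second line of (2) exactly when $x$ has the given 1-marginals. Thus $\Phi$ maps $P$ onto the new polytope. Its inverse is a coordinate projection, so integer points correspond in both directions. Exchanging the last two axes gives size $(3,rc,r+c+h)$. □
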